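\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bsl}{\backslash}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
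\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Sharp remainders for sums of Hecke eigenvalues]{Sharp remainders for sums of Hecke eigenvalues on compact arithmetic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen both asymptotic formulas of Ramacher and Wakatsuki for Hecke eigenvalues on compact arithmetic quotients of a non-compact semisimple group $G$ of dimension $d$. For the sum over all Hecke--Maass forms of frequency at most $\mu$, the remainder $\mu^{d-1}$ is replaced by the optimal $\mu^{d-2}$ if the non-compact part of $G$ contains a compact torus of dimension five. A torus of dimension two already gives a power saving. For a fixed $K$-type we obtain the remainder $\mu^{\dim G/K-1}$, up to a factor $\mu^\eps$ when $G/K$ is the hyperbolic plane. For $\Q$-simple groups these bounds are linear in the degree of the Hecke operator.
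\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the error term in asymptotic formulas for sums of Hecke eigenvalues as the Laplace eigenvalue grows. For spherical forms, such formulas go back to Sarnak \cite{Sar} and were extended to higher rank by Matz--Templier \cite{MT}, Finis--Matz \cite{FM} and Finis--Lapid \cite{FL}. For many split groups, \cite{FM} saves a full power of the frequency, with a bound linear in the $L^1$-norm of the Hecke operator. Ramacher and Wakatsuki \cite{RW} treated non-spherical forms on compact quotients, and their two main theorems are our starting point.

Let $H$ be a connected semisimple group over $\Q$ such that $H(\Q)\bsl H(\bA)$ is compact and $G:=H(\R)$ is not. Let $K\subset G$ be a maximal compact subgroup, and put $d:=\dim G$, $n:=\dim G/K$. Let $r$ be the rank of a maximal compact subgroup of the product of the non-compact simple factors of $G$. Consider the sum of the eigenvalues of a Hecke operator $T_\alpha$ over the forms with Laplace eigenvalue at most $\mu^2$. If all $K$-types are admitted, \cite[Theorem 4.3]{RW} evaluates this sum with remainder $O(\mu^{d-1})$. For one $K$-type and simple $H$, \cite[Theorem 5.5]{RW} gives $O(\mu^{n-\frac{n-1}{n+1}+\eps})$. Both bounds carry a power of the denominator of $\alpha$.

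For simple $H$, Theorem \ref{thm:main} replaces the first remainder by
\[
O(\deg\alpha\cdot\mu^{d-2})\quad\text{if } r\geq5,\qquad\qquad O(\deg\alpha\cdot\mu^{d-1-r/4+\eps})\quad\text{if } r=2,3,4,
\]
where $\deg\alpha$ is the number of cosets defining $T_\alpha$. The same powers of $\mu$ hold for semisimple $H$. Theorem \ref{thm:equiv} replaces the second remainder by
\[
O(\deg\alpha\cdot\mu^{n-1}),
\]
with an extra $\mu^\eps$ if $n=2$. This is an estimate of the quality of \cite{FM} for every $K$-type. The exponents $d-2$ and $n-1$ cannot be lowered in general.

For $r=2,3$ we do not reach the exponent $d-2$. For $r=1$ the non-compact part of $G$ is locally $\SL(2,\R)$, $\SL(2,\C)$ or $\SL(3,\R)$, and we save a power of $\mu$ only in mean square, where we obtain $\mu^{d-3/2+\eps}$. This is sharp for $\SL(2,\R)$, so the bound $\mu^{d-2+\eps}$ is false without a hypothesis on $r$.

Even for the trivial Hecke operator, we know of no earlier power saving over H\"ormander's bound $\mu^{d-1}$ \cite{Ho} on these quotients when $G$ is simple and non-compact. Under dynamical hypotheses, wave methods give $o(\mu^{d-1})$ or save a logarithm \cite{DG,Be,CG}. Power savings are known for compact Lie groups \cite{MoT,ChG,Sav} and for products involving spheres \cite{IW,HST}, where all or part of the spectrum is explicit.

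In our situation the Casimir spectrum is unknown, but the Laplacian differs from a central element by a multiple of the Casimir operator of a compact group. We apply the circle method to the latter, as in the classical count of lattice points in rational ellipsoids. The exponential sums are treated as in Bourgain \cite{Bo} and, for compact groups, Zhang \cite{Zh}. The main point is Proposition \ref{prop:char}, which bounds the characters of automorphic representations on a compact torus in absolute value, on average over the spectrum. Its proof uses averaging over conjugation, a device familiar from Harish-Chandra's work. The dependence on $\alpha$ comes from Proposition \ref{prop:returns}, which uses a negative power of a norm as a Lyapunov function in the manner of Eskin--Margulis \cite{EM}.

Section \ref{sec:pgl} states the results for $\PGL(m,\R)$. Section \ref{sec:kernels} treats smoothed spectral projections and Hecke points near the identity. Sections \ref{sec:noneq} and \ref{sec:eq} contain the non-equivariant and equivariant theorems, and Section \ref{sec:ex} gives the examples showing sharpness. We write $\hat f(t)=\int f(x)e^{-itx}dx$, and $\eps>0$ is arbitrary. Implied constants may depend on the group, the level, the $K$-type, and fixed exponents and cutoffs, but never on $\mu$ or $\alpha$.

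\section{Asymptotics for Hecke eigenvalues for $\PGL(m,\R)$}\label{sec:pgl}

Take a central division algebra over $\Q$ of degree $m$ which splits over $\R$, and let $H$ be its automorphism group. A maximal order determines a level $K_0\subset H(\bA_\fin)$ and a cocompact lattice $\Gamma$ in $G=\PGL(m,\R)$. Here $d=m^2-1$, $n=m(m+1)/2-1$ and $r=\lfloor m/2\rfloor$. Let $\{\phi_j\}$ be an orthonormal basis of $L^2(\Gamma\bsl G)$ consisting of Hecke--Maass forms, each lying in an isotypic component $L^2_\sigma$ for some $\sigma\in\widehat K$ of dimension $d_\sigma$. Denote their Laplace eigenvalues by $\mu_j^2$ and their eigenvalues under an unramified Hecke operator $T_\alpha$ by $\lambda_j(\alpha)$. Let $\varpi_e$ be the volume of the unit ball in $\R^e$. Put $\delta_\alpha=1$ if $\alpha\in K_0$ and $\delta_\alpha=0$ otherwise. Theorems \ref{thm:main} and \ref{thm:equiv} and Section \ref{sec:opt} specialize as follows.

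\begin{thm}
For $\mu\geq1$,
\[
\sum_{\mu_j\leq\mu}\lambda_j(\alpha)-\delta_\alpha\frac{\varpi_d\vol(\Gamma\bsl G)}{(2\pi)^d}\mu^d\ll\deg\alpha\cdot
\begin{cases}\mu^{d-2},&m\geq10,\\ \mu^{d-1-\lfloor m/2\rfloor/4+\eps},&4\leq m\leq9.\end{cases}
\]
For $\alpha=1$ the left-hand side is not $o(\mu^{d-2})$. Moreover, for $m\geq3$,
\[
\sum_{\mu_j\leq\mu,\ \phi_j\in L^2_\sigma}\lambda_j(\alpha)=\delta_\alpha\frac{d_\sigma^2\,\varpi_n\vol(\Gamma\bsl G)}{(2\pi)^n\vol K}\mu^n+O(\deg\alpha\cdot\mu^{n-1}).
\]
\end{thm}

\section{Spectral asymptotics for kernels of Hecke operators}\label{sec:kernels}

\subsection{Preliminaries}
Let $H\subset\SL(N)$, $G$ and $K$ be as in the introduction, and let $Z_H$ be the center of $H$. We call $H$ \emph{simple} if it has no non-trivial proper connected normal $\Q$-subgroup. This includes restrictions of scalars of simple groups over number fields.

Make the Cartan decomposition $\fg=\fk\oplus\fp$ orthogonal, using the Killing form on $\fp$ and its negative on $\fk$. This defines a left-invariant metric on $G$, with Laplacian $\Delta\geq0$. Put $|x|:=\dist(x,1)$ and $|x|_K:=\dist(xK,K)$. The ideal $\fg':=\fp+[\fp,\fp]$ is the sum of the non-compact simple ideals. The connected subgroup $K'$ with Lie algebra $\fk\cap\fg'$ is compact of rank $r$, and its Lie algebra acts faithfully on $\fp$. Let $\ell\geq r$ be the rank of $\fg'_\C$. Note that $\ell=1$ exactly when $n=2$.

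Fix a compact open subgroup $K_0\subset H(\bA_\fin)$, and representatives $x_l$ of the finite set $H(\Q)\bsl H(\bA_\fin)/K_0$. Then
\[
M:=H(\Q)\bsl H(\bA)/K_0=\coprod_l\Gamma_l\bsl G,\qquad\Gamma_l:=H(\Q)\cap x_lK_0x_l^{-1},
\]
is a closed Riemannian manifold. Let $R$ be the right regular representation of $G$ on $L^2(M)$. For $\alpha\in H(\bA_\fin)$ put
\[
T_\alpha\phi(x):=\sum_{\beta\in K_0\alpha K_0/K_0}\phi(x\beta),\qquad\deg\alpha:=|K_0\alpha K_0/K_0|.
\]
The operator $T_\alpha$ commutes with $R$ and has norm at most $\deg\alpha$. Let $\den\alpha$ be the least positive integer whose product with $\alpha$ is an integral matrix. In the notation of \cite{RW}, $\|\alpha\|_S\leq\kappa$ implies $\den\alpha\leq p_S^\kappa$. We keep the symbols $\delta_\alpha$, $\varpi_e$ and $d_\sigma$ of Section \ref{sec:pgl}.

Set $\Lambda_l:=H(\Q)\cap x_lK_0\alpha K_0x_l^{-1}$. For $f\in C_c^\infty(G)$, integration of the kernel over the diagonal gives
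\begin{equation}\label{eq:trace}
\begin{gathered}
\tr(T_\alpha R(f))=\vol M\sum_{z\in Z_H(\Q)\cap K_0\alpha K_0}f(z)+\int_Gf\,dJ_\alpha,\\
\int_Gf\,dJ_\alpha:=\sum_l\int_{\Gamma_l\bsl G}\ \sum_{\gamma\in\Lambda_l,\ \gamma\notin Z_H(\Q)}f(g^{-1}\gamma g)\,dg.
\end{gathered}
\end{equation}
The measure $J_\alpha$ is positive and invariant under conjugation.

Let $\Delta'\geq0$ be the Laplacian of $K'$, acting through $R$, and put
\[
\Box:=\Delta-2\Delta'.
\]
This is a signed sum of the Casimir elements of the simple ideals of $\fg$, so it is central in $U(\fg)$. Choose an orthonormal basis $\{\phi_j\}$ of $L^2(M)$, adapted to the $K'$-isotypic decomposition, with
\[
\Delta\phi_j=\lambda_j\phi_j,\qquad\Box\phi_j=\omega_j\phi_j,\qquad\mu_j:=\sqrt{\lambda_j}.
\]
By H\"ormander's theorem \cite{Ho},
\begin{equation}\label{eq:window}
\#\{j:|\mu_j-u|\leq1\}\ll(1+u)^{d-1}\qquad(u\geq0).
\end{equation}

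\subsection{Spectral asymptotics for short times}
Fix a small $s_0\in(0,1]$, less than the injectivity radius of $M$ and the distance from $1$ to any other central element. Choose a real even Schwartz function $\rho$ with $\hat\rho=1$ on $[-s_0/2,s_0/2]$ and $\supp\hat\rho\subset[-s_0,s_0]$. For $u\geq2$ and $\frac12\leq c\leq1$ put
\[
\Phi(y):=\int_{-\infty}^y\rho,\qquad F_{u,c}(\tau):=\Phi(c(u-\tau))-\Phi(-c(u+\tau)).
\]
Thus $F_{u,c}$ is the convolution of $1_{[-u,u]}$ with $c\rho(c\,\cdot)$, and $\Phi-1_{[0,\infty)}$ decays rapidly.

\begin{lem}\label{lem:kernel}
Let $L$ be either $\Delta$ on $G$, with $e=d$, or the Bochner Laplacian of a homogeneous Hermitian bundle over $G/K$, with $e=n$. The kernel $\mathbf k$ of $F_{u,c}(\sqrt L)$ is smooth, vanishes for $\dist(x,y)>s_0$, and satisfies
\begin{align*}
\mathbf k(x,x)&=(2\pi)^{-e}\varpi_eu^e\,\mathrm{Id}+O(u^{e-2}+\log u),\\
\mathbf k(x,y)&\ll u^e(1+u\dist(x,y))^{-(e+1)/2}+u^{e-2}+\log u.
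\end{align*}
\end{lem}

\begin{proof}
Write $F=F_{u,c}$, so that $F(\sqrt L)=\frac1{2\pi}\int\hat F(s)\cos(s\sqrt L)\,ds$. Finite propagation speed gives the support. Hadamard's parametrix (\cite[\S17.4]{Ho3}, and \cite[Chapter 2]{BGP} for bundles) provides an integer $I$ and bounded coefficients $U_i$, with $U_0(x,x)=\mathrm{Id}$, such that
\[
\mathbf k(x,y)=\sum_{i=0}^IU_i(x,y)\,(2\pi)^{-e}\int_{\R^e}\cos\langle v,\xi\rangle\,F_i(|\xi|)\,d\xi+O(\|\hat F\|_1).
\]
Here $|v|=\dist(x,y)$ and $F_i:=(-\frac1{2\tau}\partial_\tau)^iF$. We have $\|\hat F\|_1\ll\log u$. For $i\geq1$ and $\tau\geq0$ we have $F_i(\tau)\ll_A(1+\tau)^{-1}(1+|\tau-u|)^{-A}$, so these terms are $O(u^{e-2})$.

For $i=0$ write $F(|\xi|)=-\int_0^\infty F'(\tau)1_{|\xi|\leq\tau}\,d\tau$. The Fourier transform of the ball of radius $\tau$ is $O(\tau^e(1+\tau|v|)^{-(e+1)/2})$, and equals $\varpi_e\tau^e$ at $v=0$. Both assertions follow, since the moments of $\rho$ of positive order vanish.
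\end{proof}

\begin{lem}\label{lem:casimir}
Uniformly in $y\in\R$ and $\mu\geq1$,
\[
\sum_{|\omega_j-y|\leq\mu}(1+\lambda_j/\mu^2)^{-2d}\ll\mu^{d-1}.
\]
\end{lem}

\begin{proof}
Let $0<h\leq1$, and let $\beta\in C_c^\infty((0,\infty))$ majorize $1_{[1,4]}$. The principal symbol $p(x,\xi)$ of $\Box$ is a real non-degenerate quadratic form in $\xi$. Hence $\partial_\xi p\neq0$ on the microsupport of $\beta(h^2\Delta)$.

We use the short-time WKB parametrix \cite[\S10.2]{Zw}, which requires no ellipticity. For $|s|$ below a fixed $s_1>0$, it represents $e^{-ish\Box}\beta(h^2\Delta)$, up to trace norm $O(h^\infty)$, by finitely many local kernels
\[
(2\pi h)^{-d}\int e^{i(S(s,x,\xi)-\langle x',\xi\rangle)/h}a(s,x,x',\xi;h)\,d\xi,\qquad S=\langle x,\xi\rangle-sp(x,\xi)+O(s^2).
\]
The amplitudes are bounded in $C_c^\infty$ and supported away from $\xi=0$. For $x=x'$ the phase is $s$ times a smooth function whose $\xi$-gradient is bounded below. Two integrations by parts show that the trace is $O(h^{-d}(1+|s|/h)^{-2})$.

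Integrate this against $e^{ishy}\hat\zeta(s)$, where $\zeta\geq1_{[-1,1]}$ is a Schwartz function with $\supp\hat\zeta\subset(-s_1,s_1)$. We get
\[
\#\{j:1\leq h\mu_j\leq2,\ |\omega_j-y|\leq1/h\}\ll h^{1-d}.
\]
The sum in the lemma is therefore $\ll1+\sum_{i\geq0}(1+2^{-i}\mu)2^{i(d-1)}(1+4^i/\mu^2)^{-2d}\ll\mu^{d-1}$, as $d\geq3$.
\end{proof}

\subsection{Hecke points near the identity}
We identify $P\in\fg$ with the vector field $X\mapsto[P,X]$ on $\fg$. Let $\fg_i=\fk_i\oplus\fp_i$ be the simple ideals of $\fg'$, and let $\ell_i$ be the rank of $(\fg_i)_\C$. Put $\mathcal L_i:=\sum_PP^2$, where $P$ runs over an orthonormal basis of $\fp_i$.

\begin{lem}\label{lem:lyap}
If $0<\theta<(\ell_i+1)/2$, there are a smooth function $f_i\asymp|X|^{-\theta}$ on $\fg_i\setminus\{0\}$ and a constant $c>0$ such that $\mathcal L_if_i\leq-cf_i$.
\end{lem}

\begin{proof}
Write $X=X_\fk+X_\fp$, $a=|X_\fk|^2$, $b=|X_\fp|^2$ and $m=\ell_i+1$. Let $s$ be the squared operator norm of $\ad X_\fk$ on $\fp_i$. Faithfulness gives $s\gg a$.

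We also have $a\geq ms$. Indeed, $a=\sum_\beta|\beta(X_\fk)|^2$ and $s\leq\max_\beta|\beta(X_\fk)|^2$, where $\beta$ runs over the roots of a Cartan subalgebra of $(\fg_i)_\C$ containing $X_\fk$. In an irreducible root system, long roots have squared Killing length $1/h^\vee$, and the dual Coxeter number $h^\vee$ exceeds the rank. This proves $a\geq ms$ if $(\fg_i)_\C$ is simple. Otherwise there are two conjugate components of rank $\ell_i/2$, and each contributes at least $(\ell_i/2+1)s$.

The Killing form $b-a$ is invariant, so $Pa=Pb=2\langle P,[X_\fk,X_\fp]\rangle$. As $\ad P$ is symmetric, $P^2(a+b)=4|[P,X]|^2$. Moreover $\sum_P|[P,X_\fp]|^2=b/2$, and $\sum_P|[P,X_\fk]|^2\geq2s$ because $\ad X_\fk$ is skew. For $Q:=(ma+4b)/(m+4)$ we obtain
\[
\sum_P(PQ)^2\leq4sb,\qquad\mathcal L_iQ\geq b+4s\gg Q.
\]
By Cauchy--Schwarz,
\[
Q\,\mathcal L_iQ\geq\frac{(m^2s+4b)(b+4s)}{m+4}\geq(m+4)sb\geq\Big(1+\frac m4\Big)\sum_P(PQ)^2.
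\]
Since $\theta/2<m/4$, the lemma follows with $f_i=Q^{-\theta/2}$ from
\[
\mathcal L_iQ^{-\theta/2}=-\frac\theta2\,Q^{-\theta/2-2}\Big(Q\,\mathcal L_iQ-\Big(1+\frac\theta2\Big)\sum_P(PQ)^2\Big).\qedhere
\]
\end{proof}

For $x\in G$ put $\eta(x):=\|(\Ad x-1)|_{\fg'}\|$.

\begin{prop}\label{prop:returns}
Let $H$ be simple, $\Omega\subset G$ compact, and $0\leq\theta<(\ell+1)/2$. Then
\[
\int_\Omega\eta^{-\theta}\,dJ_\alpha\ll_{\Omega,\theta}\deg\alpha.
\]
\end{prop}

\begin{proof}
The set $\Lambda_l$ consists of at most $\deg\alpha$ cosets $\gamma\Gamma_l$. Each of them meets a compact set $\Omega_1$ in at most $|\Gamma_l\cap\Omega_1^{-1}\Omega_1|$ points. As $M$ is compact, this settles the case $\theta=0$.

For $\theta>0$ it remains to treat the region where $\eta$ is small. Push $J_\alpha$ forward under the proper map $G\to\mathrm{Aut}(\fg')$, and use the chart $X=\sum X_i\mapsto e^{\ad X}$ on a small product $\prod B_i$ of balls $B_i\subset\fg_i$ about $0$. The resulting measure $J'$ has mass $O(\deg\alpha)$. By invariance, $\int\mathcal L_if\,dJ'=0$ for every test function $f$.

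A non-central $\gamma\in H(\Q)$ acts non-trivially on every $\fg_i$, because the Galois group permutes the absolutely simple factors of $H$ transitively. Only finitely many $\gamma$ contribute to $J'$, and they are conjugated by elements of a compact set. So for each fixed $\alpha$, the support of $J'$ stays away from the subspaces $X_i=0$, and all the integrals below are finite.

Write $\theta=\sum\theta_i$ with $0<\theta_i<(\ell_i+1)/2$, and take the corresponding $f_i$ from Lemma \ref{lem:lyap}. Choose non-negative $\psi_i,\tilde\psi_i\in C_c^\infty(B_i)$ with $\psi_i=1$ near $0$ and $\tilde\psi_i=1$ on $\supp\psi_i$. With constants independent of $\alpha$,
\[
c\,\psi_if_i\leq-\mathcal L_i(\psi_if_i)+C\tilde\psi_i.
\]
The operator $\mathcal L_i$ acts on $X_i$ alone. Applying this inequality to one factor at a time gives $\int\prod\psi_if_i\,dJ'\ll\int\prod\tilde\psi_i\,dJ'\ll\deg\alpha$. Finally, $\eta^{-\theta}\asymp|X|^{-\theta}\ll\prod f_i$.
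\end{proof}

\begin{cor}\label{cor:smooth}
We have $\deg\alpha\ll(\den\alpha)^d$ and
\[
\tr\big(T_\alpha F_{u,c}(\sqrt\Delta)\big)-\delta_\alpha\frac{\varpi_d\vol M}{(2\pi)^d}u^d\ll(\den\alpha)^du^{d-2}.
\]
If $H$ is simple, the left-hand side is also $O(\deg\alpha\cdot u^{d-\theta})$ whenever $0\leq\theta\leq2$ and $\theta<(\ell+1)/2$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:kernel}, $F_{u,c}(\sqrt\Delta)=R(f)$ with $f$ supported in $|x|\leq s_0$ and $f(x)\ll u^{d-\theta}|x|^{-\theta}$ for $0\leq\theta\leq2$. Since $\eta(x)\ll|x|$ there, the last assertion follows from \eqref{eq:trace} and Proposition \ref{prop:returns}.

For general $H$, the elements of $\Lambda_l\cup\{1\}$ have a common denominator $O(\den\alpha)$. For $g$ in a compact set, their conjugates in $\supp f$ are therefore separated by $\gg1/\den\alpha$. As $d>2$, the sum of $|g^{-1}\gamma g|^{-2}$ over those with $\gamma\neq1$ is $O((\den\alpha)^d)$. This proves the displayed bound.

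Each coset in $K_0\alpha K_0/K_0$ has the form $\gamma x_lK_0$, where $\gamma\in H(\Q)$ lies in a fixed compact subset of $G$. These $\gamma$ again have a common denominator $O(\den\alpha)$, so there are $O((\den\alpha)^d)$ of them.
\end{proof}

\section{Non-equivariant asymptotics for Hecke eigenvalues and equidistribution}\label{sec:noneq}

\subsection{Characters on a compact torus}
Let $\mu$ be large. Let $\T\subset K'$ be a maximal torus, and give $\T$ and $K'$ Haar probability measures. The space $\fg$ is the orthogonal sum of its $\T$-fixed vectors and of planes, each contained in $\fk$ or $\fp$, on which $\T$ acts through a non-trivial character $\beta$. Let $\Sigma$ be the list of these characters, one for each plane, and put
\[
W(k):=\prod_{\beta\in\Sigma}(1+\mu|1-\beta(k)|)^{-1},\qquad k\in\T.
\]

Fix an even Schwartz function $\chi\geq1_{[-2,2]}$ with $\supp\hat\chi\subset[-s_0,s_0]$. Let $P_\omega$ be the orthogonal projection onto the closed span of the $\phi_j$ with $\omega_j=\omega$. Its range consists of the $L^2$-solutions of $\Box v=\omega v$, so it commutes with $T_\alpha$ and with $R(G^0)$. Define
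\[
c_\omega(k):=\tr\big(T_\alpha P_\omega R(k)\chi(\sqrt\Delta/\mu)\big),\qquad k\in K'.
\]
This is a class function, since $\Delta$ commutes with $R(K')$.

\begin{prop}\label{prop:char}
Uniformly in $k\in\T$,
\begin{align}
\sum_\omega|c_\omega(k)|&\ll\deg\alpha\cdot\mu^dW(k),\label{eq:l1}\\
\sum_{i\in\Z}\Big(\sum_{i\mu\leq\omega<(i+1)\mu}|c_\omega(k)|\Big)^2&\ll\mu^{-1}\big(\deg\alpha\cdot\mu^dW(k)\big)^2.\label{eq:l2}
\end{align}
\end{prop}

\begin{proof}
By finite propagation speed, $\chi(\sqrt\Delta/\mu)=R(b)$ with $b$ smooth and supported in $|x|\leq s_0/\mu$. Fix $0\leq\varphi\in C_c^\infty(G^0)$ of integral one, supported close to $1$. Put $D:=(1+\Delta/\mu^2)^d\in U(\fg)$ and $D_g:=\Ad(g^{-1})D$.

We have $R(b)D_g=R(b_g)$, where $b_g$ is a combination of derivatives of $b$. For $g\in\supp\varphi$, elliptic regularity gives $\|D_g\phi_j\|\ll(1+\lambda_j/\mu^2)^d$. The operator $D_g$ is symmetric and $b_g$ is supported within the injectivity radius. Hence, by \eqref{eq:window},
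\[
\vol M\cdot\|b_g\|_2^2=\|R(b_g)\|_\HS^2=\sum_j\chi(\mu_j/\mu)^2\|D_g\phi_j\|^2\ll\mu^d.
\]

Now set
\[
B:=\int\varphi(g)R(g)R(k)R(b)R(g)^{-1}dg,\qquad f(x):=\int\varphi(g)\,b_g(k^{-1}g^{-1}xg)\,dg.
\]
Then $BD=R(f)$. Since $T_\alpha P_\omega$ commutes with $R(g)$,
\begin{equation}\label{eq:HS}
|c_\omega(k)|=|\tr(T_\alpha P_\omega B)|\leq\deg\alpha\cdot\|P_\omega R(f)\|_\HS\,\|D^{-1}P_\omega\|_\HS.
\end{equation}

To estimate $f$, fix $x$ and suppose that both $g_0$ and $g=g_0\exp X$ contribute to $f(x)$, with $X$ small. Then $g_0^{-1}xg_0=ky_0$ and $g^{-1}xg=ky$ with $|y_0|,|y|\leq1/\mu$. It follows that
\[
\exp(\Ad(k^{-1})X)=y_0\exp(X)y^{-1},\qquad\text{and so}\qquad|\Ad(k)X-X|\ll1/\mu.
\]
The component of $X$ in the plane of $\beta$ thus has length $O((1+\mu|1-\beta(k)|)^{-1})$. Consequently the contributing $g$ form a set of measure $O(W(k)^2)$. Cauchy--Schwarz in $g$, followed by integration in $x$, gives
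\[
\|f\|_2^2\ll W(k)^2\sup_{g\in\supp\varphi}\|b_g\|_2^2\ll\mu^dW(k)^2.
\]

The function $f$ is supported in a fixed compact set, so the kernel $\sum_{\gamma\in\Gamma_l}f(x^{-1}\gamma y)$ of $R(f)$ has boundedly many non-zero terms. Therefore
\[
\sum_\omega\|P_\omega R(f)\|_\HS^2=\|R(f)\|_\HS^2\ll\mu^dW(k)^2.
\]
The sum of $\|D^{-1}P_\omega\|_\HS^2$ over all $\omega$ is $O(\mu^d)$ by \eqref{eq:window}. Over an interval of length $\mu$ it is $O(\mu^{d-1})$ by Lemma \ref{lem:casimir}. Both assertions now follow from \eqref{eq:HS} and Cauchy--Schwarz in $\omega$.
\end{proof}

\subsection{Exponential sums over $K'$-types}
View the character lattice $X^*$ of $\T$ as a lattice of real linear forms, through $(\exp V)^\xi=e^{i\xi(V)}$. Suppose that $K'$ has $s$ positive roots, with half sum $\rho_K$. Index the irreducible representations of $K'$ by $\nu=\rho_K+{}$highest weight. On the type $\nu$, the operator $\Delta'$ acts by $|\nu|^2-|\rho_K|^2$. The dimension $d(\nu)$ is a homogeneous polynomial of degree $s$, skew under the Weyl group.

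Fix a non-negative $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-4,4]$. Put $\Psi(\nu):=d(\nu)\psi(|\nu|)$ and
\[
\vartheta(t,k):=\sum_{\nu\in\rho_K+X^*}\Psi(\nu/\mu)\,e^{2it|\nu|^2}k^{\rho_K-\nu}.
\]
Let $t_0:=s_0/(8\mu)$. On $[-1,1]$ we use the measure $dm=m'(t)\,dt$, where $m'(t):=1$ for $|t|<t_0$ and $m'(t):=1/|t|$ otherwise.

\begin{lem}\label{lem:weyl}
There is a measurable function $Y:[-1,1]\to(0,1]$ such that
\[
\sup_k|\vartheta(t,k)|\ll\mu^rY(t)^{r/2},\qquad Ym'\ll1,\qquad\int Y^p\,dm\ll\begin{cases}\mu^{-2},&p>2,\\ \mu^{-2+\eps},&p=2.\end{cases}
\]
\end{lem}

\begin{proof}
On the Lie algebra of $\T$ we have $|V|^2=2\sum_{\beta\in\Sigma}|d\beta(V)|^2$, so the dual inner product is rational on $X^*$. In a basis of $X^*$ its matrix is $E/q_0$, with $E$ integral and non-singular and $q_0$ a positive integer. Put $\tau=2t/(\pi q_0)$, and let $\|\cdot\|$ denote the distance to $\Z$.

Expand $|\vartheta|^2$ and fix the difference $\xi$ of the two summation variables. The remaining sum has a linear phase and a smooth weight at scale $\mu$. Poisson summation gives, for some $L\asymp\mu$,
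\[
|\vartheta(t,k)|^2\ll\mu^r\sum_{|\xi|\ll\mu}\prod_{i=1}^r\big(1+\mu\|\tau(E\xi)_i\|\big)^{-2}\leq\mu^r\Big(\sum_{|y|\leq L}(1+\mu\|\tau y\|)^{-2}\Big)^r.
\]

By Dirichlet's theorem, $\tau=a/q+z$ with $(a,q)=1$, $q\leq2L$ and $|z|\leq1/(2Lq)$. Take $q$ minimal, and set
\[
Y(t):=q^{-1}(1+\mu^2|z|)^{-1}\gg1/\mu.
\]
If $q\nmid y$, then $\|\tau y\|\geq\frac12\|ay/q\|$, and these $y$ contribute $\ll(\mu/q)\sum_{i\geq1}(q/(\mu i))^2\ll1$. If $q\mid y$, then $\|\tau y\|=|yz|$, and these $y$ contribute $\ll\min\{\mu/q,\,1+1/(\mu q|z|)\}$. The sum over $y$ is thus $O(\mu Y)$, which proves the first bound.

Where $a=0$ we have $Y\asymp(1+\mu^2|t|)^{-1}$. There $Ym'\ll1$, and the contribution to the integral is $O(\mu^{-2})$ for $p\geq2$. Where $a\neq0$ we have $m'\ll q/|a|$. Again $Ym'\ll1$, and the contribution to the integral is
\[
\ll\mu^{-2}\sum_{q\leq2L}q^{-p}\sum_{1\leq|a|\ll q}\frac q{|a|}\ll\mu^{-2}\sum_{q\leq2L}q^{1-p}\log2q.\qedhere
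\]
\end{proof}

Let $\nu_j$ be the $K'$-type of $\phi_j$, and put
\[
a_j:=\langle T_\alpha\phi_j,\phi_j\rangle,\qquad v_j:=\chi(\mu_j/\mu)\psi(|\nu_j|/\mu)\geq0,\qquad\cZ_\alpha(t):=\sum_ja_jv_je^{it\lambda_j}.
\]
We also fix an integrable function $\zeta(y)\geq(1+y^2)^{-1}$ with $\supp\hat\zeta\subset[-1,1]$. A multiple of the convolution of $(1+y^2)^{-1}$ with the Fej\'er kernel will do.

\begin{prop}\label{prop:Z}
We have
\[
\int|\cZ_\alpha|\,dm\ll\deg\alpha\cdot\begin{cases}\mu^{d-2},&r\geq5,\\ \mu^{d-1-r/4+\eps},&2\leq r\leq4.\end{cases}
\]
If $1\leq r\leq3$, then $\|m'\cZ_\alpha\|_{L^2([-1,1],dt)}\ll\deg\alpha\cdot\mu^{d-(r+1)/4+\eps}$.
\end{prop}

\begin{proof}
Put $C(t,k):=\sum_\omega e^{it\omega}c_\omega(k)$, and let $\chi_\nu$ be the character of the type $\nu$. The identity $\Delta=\Box+2\Delta'$ and the formula for isotypic projections give
\[
\cZ_\alpha(t)=\int_{K'}C(t,k)\sum_\nu d(\nu)\psi(|\nu|/\mu)e^{2it(|\nu|^2-|\rho_K|^2)}\overline{\chi_\nu(k)}\,dk.
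\]
Apply Weyl's integration and character formulas. Since $d(\nu)$ is skew, the sum unfolds to $\rho_K+X^*$, and
\[
|\cZ_\alpha(t)|\leq\int_\T|C(t,k)|\,|\vartheta(t,k)|\prod_{\beta>0}\big(\mu|1-\beta(k)|\big)\,dk,
\]
the product being over the $s$ positive roots of $K'$.

These roots occur in $\Sigma$ up to inversion, so the product is absorbed by the corresponding factors of $W$. By faithfulness, the planes in $\fp$ provide $r$ linearly independent characters $\beta_1,\dots,\beta_r$. Setting
\[
w(k):=\prod_{i=1}^r(1+\mu|1-\beta_i(k)|)^{-1},\qquad A(t,k):=\frac{|C(t,k)|}{\deg\alpha\cdot\mu^dW(k)},
\]
we obtain
\begin{equation}\label{eq:Z}
|\cZ_\alpha(t)|\leq\deg\alpha\cdot\mu^d\int_\T A(t,k)\,|\vartheta(t,k)|\,w(k)\,dk.
\end{equation}
By \eqref{eq:l1}, $A\ll1$. The homomorphism $(\beta_i):\T\to(S^1)^r$ is onto and therefore preserves Haar measure. Hence $\int w\ll\mu^{-r+\eps}$, and $\int w^p\ll\mu^{-r}$ for $p>1$.

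Suppose that $r\geq5$. Parseval's identity gives $\|\vartheta(t,\cdot)\|_2\ll\mu^{r/2}$, so by H\"older's inequality
\[
\int_\T|\vartheta|\,w\,dk\leq\|\vartheta\|_\infty^{9/10}\|\vartheta\|_2^{1/10}\|w\|_{20/19}\ll Y(t)^{9r/20}.
\]
As $9r/20>2$, Lemma \ref{lem:weyl} gives the assertion.

For smaller $r$ we also use \eqref{eq:l2}. Let $U\geq t_0$. In the expansion of $\int\zeta(t/U)|C(t,k)|^2dt$, only pairs with $|\omega-\omega'|\leq1/U\ll\mu$ survive, each contributing $O(U|c_\omega c_{\omega'}|)$. Thus $\int_{-U}^UA^2dt\ll U/\mu$. A dyadic decomposition gives $\int A^2dm\ll\mu^{-1+\eps}$, uniformly in $k$. By H\"older's inequality and Lemma \ref{lem:weyl},
\begin{equation}\label{eq:holder}
\int A^{2-a}Y^a\,dm\ll\mu^{-1-a/2+\eps}\qquad(0\leq a\leq2).
\end{equation}

Insert $|\vartheta|\ll\mu^rY^{r/2}$ into \eqref{eq:Z}. If $2\leq r\leq4$, then $A\ll A^{2-r/2}$, and \eqref{eq:holder} with $a=r/2$ gives the second bound. If $1\leq r\leq3$, then $A^2Y^rm'\ll A^{3-r}Y^{r-1}$. Minkowski's inequality in $k$ and \eqref{eq:holder} with $a=r-1$ give the last bound.
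\end{proof}

\subsection{Non-equivariant asymptotics and equidistribution results}
Let $N_\alpha(\mu)=\sum_{\mu_j\leq\mu}a_j$ be the trace of $T_\alpha$ on the sum of the eigenspaces of $\Delta$ with eigenvalue at most $\mu^2$. For unramified $\alpha$, this is the sum $\sum_{\mu_j\leq\mu}\lambda_j(\alpha)$ over a Hecke eigenbasis. Put
\[
\cR_\alpha(\mu):=N_\alpha(\mu)-\delta_\alpha\frac{\varpi_d\vol M}{(2\pi)^d}\mu^d.
\]

\begin{thm}[\bf Non-equivariant remainder]\label{thm:main}
Let $H$ be a connected semisimple group over $\Q$ with $H(\Q)\bsl H(\bA)$ compact and $H(\R)$ non-compact. Put $\mathcal D(\alpha):=\deg\alpha$ if $H$ is simple, and $\mathcal D(\alpha):=(\den\alpha)^d$ otherwise. For all $\alpha\in H(\bA_\fin)$ and $\mu\geq1$,
\[
\cR_\alpha(\mu)\ll\mathcal D(\alpha)\cdot\begin{cases}\mu^{d-2},&r\geq5,\\ \mu^{d-1-r/4+\eps},&2\leq r\leq4.\end{cases}
\]
Moreover, for $1\leq r\leq3$,
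\[
\Big(\frac1\mu\int_\mu^{2\mu}|\cR_\alpha(u)|^2du\Big)^{1/2}\ll(\den\alpha)^d\mu^{d-1-(r+1)/4+\eps}.
\]
\end{thm}

\begin{proof}
Since $|a_j|\leq\deg\alpha$, we may assume that $\mu$ is large. Let $\mu\leq u\leq2\mu$, and put $c=u/(2\mu)$, $x=u^2$ and $y_j=u-\mu_j$. Call a sequence \emph{negligible} if it is $O_A(\mu^{-1}(1+|y_j|)^{-A})$ for every $A$. By \eqref{eq:window}, the sum of such a sequence against $a_j$ is $O(\deg\alpha\cdot\mu^{d-2})$.

We have
\[
\frac{x-\lambda_j}{4\mu}=cy_j\Big(1-\frac{y_j}{2u}\Big),\qquad1-\frac{y_j}{2u}\geq\frac12.
\]
By the mean value theorem, $F_{u,c}(\mu_j)-\Phi((x-\lambda_j)/(4\mu))$ is negligible. Also,
\[
e_j:=1_{\lambda_j\leq x}-\Phi\Big(\frac{x-\lambda_j}{4\mu}\Big)\ll_A(1+|y_j|)^{-A}.
\]
Since $\Delta'\leq\Delta$, we have $\psi(|\nu_j|/\mu)=1$ whenever $\mu_j\leq3\mu$. Hence $v_j-\chi(u/\mu)\ll|y_j|/\mu$ for all $j$, and $(v_j-\chi(u/\mu))e_j$ is negligible. As $\chi(u/\mu)\geq1$,
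\begin{equation}\label{eq:taub}
N_\alpha(u)-\tr\big(T_\alpha F_{u,c}(\sqrt\Delta)\big)\ll\Big|\sum_ja_jv_je_j\Big|+\deg\alpha\cdot\mu^{d-2}.
\end{equation}

Next, $1_{\lambda_j\leq x}=\Phi(x-\lambda_j)+O(\zeta(x-\lambda_j))$. Because $v_j\geq0$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\begin{split}
\sum_ja_jv_je_j={}&\frac1{2\pi}\int\frac{\hat\rho(t)-\hat\rho(4\mu t)}{it}\,e^{itx}\cZ_\alpha(-t)\,dt\\
&+O\Big(\deg\alpha\cdot\Big|\int\hat\zeta(t)e^{itx}\cZ_1(-t)\,dt\Big|\Big).
\end{split}
\end{equation}
Both multipliers are supported in $[-1,1]$. They are $O(m'(t))$, since $\hat\rho(t)-\hat\rho(4\mu t)=0$ for $|t|\leq t_0$.

The pointwise bounds now follow from \eqref{eq:taub}, Proposition \ref{prop:Z} and Corollary \ref{cor:smooth}. For simple $H$, use the corollary with $\theta=2$ if $r\geq4$, with $\theta=7/4$ if $r=3$, and with $\theta=3/2-\eps$ if $r=2$. These choices are allowed because $\ell\geq r$.

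For the mean square, note that the multipliers in \eqref{eq:fourier} and the functions $\cZ_\alpha$, $\cZ_1$ do not depend on $u$, and that $du/\mu\ll dx/\mu^2$. By Plancherel's theorem, the root mean square of \eqref{eq:fourier} is
\[
\ll\mu^{-1}\big(\|m'\cZ_\alpha\|_2+\deg\alpha\cdot\|m'\cZ_1\|_2\big).
\]
Proposition \ref{prop:Z} and Corollary \ref{cor:smooth} complete the proof.
\end{proof}

For $r\geq5$, Plancherel equidistribution therefore holds in intervals of Laplace eigenvalues whose length grows arbitrarily slowly. The remainder in \cite{RW} requires an interval near $\lambda$ to be much longer than $\sqrt\lambda$.

\begin{cor}[\bf Plancherel density theorem in short intervals]
Let $H$ be simple and $r\geq5$, and normalize $\vol K_0=1$. Let $V(\lambda,L)$ be the span of the $\phi_j$ with $\lambda<\lambda_j\leq\lambda+L$. There is a constant $L_0$ such that for $L_0\leq L\leq\lambda$ we have $\dim V(\lambda,L)\asymp L\lambda^{d/2-1}$, and
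\[
\frac{\tr(f\mid V(\lambda,L))}{\dim V(\lambda,L)}=f(1)+O\Big(\frac{\|f\|_1}L\Big)\qquad\text{for all }f\in C_c(K_0\bsl H(\bA_\fin)/K_0).
\]
In particular, the gaps between consecutive eigenvalues of $\Delta$ are bounded.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} at $\sqrt{\lambda+L}$ and at $\sqrt\lambda$, and subtract. Then sum over double cosets, using $\|f\|_1=\sum|f(\alpha)|\deg\alpha$.
\end{proof}

\section{Equivariant asymptotics for Hecke eigenvalues}\label{sec:eq}

\subsection{Local orbital integrals}
The next lemma takes the place of \cite[Proposition 5.3]{RW}. It has the linear dependence on the radius found in \cite[Remark 5.4]{RW}, with a uniform constant.

\begin{lem}\label{lem:slab}
Let $U,\Omega\subset G$ be compact. For $x\in\Omega$ with $\eta(x)\neq0$ and all $\delta>0$,
\[
\vol\{g\in U:|g^{-1}xg|_K\leq\delta\}\ll_{U,\Omega}\delta/\eta(x).
\]
\end{lem}

\begin{proof}
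We may assume that $\delta\leq1$ and that the set contains some $g_0$. Write $g_0^{-1}xg_0=\exp(P)k$ with $P\in\fp$, $|P|\leq\delta$ and $k\in K$. Then $\eta(x)\ll\delta+\eta(k)$, so the claim is trivial if $\eta(k)\leq\delta$. Otherwise, since $\fp$ generates $\fg'$,
\[
\eta(x)\ll\eta(k)\ll\|(\Ad k-1)|_\fp\|.
\]
Let $g\in g_0\exp(X)K$, with $X\in\fp$, belong to the set. Then $|X|\ll1$ and $\dist(k\exp(X)K,\exp(X)K)\ll\delta$. Hence $|(\Ad k-1)X|\ll\delta$, which confines $X$ to a slab of width $O(\delta/\eta(x))$.
\end{proof}

\subsection{Equivariant asymptotics}
For $\sigma\in\widehat K$, let $N_{\alpha,\sigma}(\mu)$ be the trace of $T_\alpha$ on the part of the isotypic component $L^2_\sigma(M)$ where $\Delta\leq\mu^2$. A central element $z$ acts in $\sigma$ by a scalar $\sigma(z)$, and we put
\[
n_\sigma(\alpha):=\sum_{z\in Z_H(\Q)\cap K_0\alpha K_0}\overline{\sigma(z)}.
\]
We count every vector of a basis of $L^2_\sigma(M)$. Counting each irreducible $K$-module once turns the factor $d_\sigma^2$ below into the factor $d_\sigma$ appearing in \cite{RW}.

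\begin{thm}[\bf Equivariant remainder]\label{thm:equiv}
Let $H$ be as in Theorem \ref{thm:main} and simple, and let $\sigma\in\widehat K$. If $n\geq3$, then for all $\alpha\in H(\bA_\fin)$ and $\mu\geq1$,
\[
N_{\alpha,\sigma}(\mu)=n_\sigma(\alpha)\frac{d_\sigma^2\,\varpi_n\vol M}{(2\pi)^n\vol K}\mu^n+O(\deg\alpha\cdot\mu^{n-1}).
\]
If $n=2$, the same holds with remainder $O(\deg\alpha\cdot\mu^{1+\eps})$.
\end{thm}

\begin{proof}
We may assume that $\mu$ is large. The space $L^2_\sigma(M)$ consists of $d_\sigma$ copies of the space of sections over $M/K$ of the bundle associated with $\sigma^\vee$. On it $\Delta=L+c_\sigma$, where $L$ is the Bochner Laplacian and $c_\sigma$ is a constant. Put $u=\sqrt{\mu^2-c_\sigma}$.

H\"ormander's bound \eqref{eq:window} holds for $\sqrt L$ with exponent $n-1$, as one sees by passing to torsion-free subgroups of finite index. Hence
\[
N_{\alpha,\sigma}(\mu)=\tr(T_\alpha R(f))+O(\deg\alpha\cdot u^{n-1}),
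\]
where $R(f)$ equals $F_{u,1}(\sqrt L)$ on $L^2_\sigma(M)$ and vanishes on its orthogonal complement. By Schur orthogonality, $f=d_\sigma\tr\mathbf k/\vol K$, where the kernel $\mathbf k$ of Lemma \ref{lem:kernel} is viewed as an $\mathrm{End}(\sigma^\vee)$-valued function on $G$. For central $z$ we have $f(z)=\overline{\sigma(z)}f(1)$. The central terms of \eqref{eq:trace} therefore give the main term, up to $O(u^{n-1})$.

For the other terms, note that $f$ is supported in $|x|_K\leq s_0$ and that
\[
f(x)\ll u^n(1+u|x|_K)^{-3/2}+u^{n-1}.
\]
Fix $0\leq\varphi\in C_c(G)$ of integral one. The function $\int\varphi(g)|f(g^{-1}xg)|\,dg$ is supported in a fixed compact set $\Omega$. By Lemma \ref{lem:slab} with $\delta=2^i/u$, $i\geq0$, it is
\[
\ll u^n\min\{1,(u\eta(x))^{-1}\}+u^{n-1}.
\]
Since $J_\alpha$ is invariant under conjugation, we get for $0\leq\theta\leq1$
\[
\int|f|\,dJ_\alpha\ll u^{n-\theta}\int_\Omega\eta^{-\theta}\,dJ_\alpha.
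\]
If $n\geq3$, then $\ell\geq2$ and Proposition \ref{prop:returns} applies with $\theta=1$. If $n=2$, it applies with $\theta=1-\eps$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Optimality of the exponents $d-2$ and $n-1$}\label{sec:opt}
Let $\{X_i\}$ be an orthonormal basis of $\fg$ adapted to $\fk\oplus\fp$, and let $B$ be the Killing form. Then $\sum_j|[X_i,X_j]|^2=1$ for each $i$. By \cite[7.39]{Bes}, the scalar curvature of $M$ is
\[
\mathrm{scal}=-\frac12\sum_iB(X_i,X_i)-\frac14\sum_{i,j}|[X_i,X_j]|^2=\frac d4-n.
\]
The heat trace equals $(4\pi t)^{-d/2}\vol M\cdot(1+t\,\mathrm{scal}/6+O(t^2))$. If $\cR_1(\mu)=o(\mu^{d-2})$, its second coefficient must vanish. Thus $\cR_1(\mu)\neq o(\mu^{d-2})$ whenever $d\neq4n$, and in particular for every $\PGL(m,\R)$.

Adding a secondary main term does not help in general. Let $H$ come from the norm one group of a totally indefinite quaternion division algebra over a totally real field of degree $r$. Then $G=\SL(2,\R)^r$ and $d=3r$. Take $K_0$ so small that the lattice is torsion-free. The holomorphic discrete series of sufficiently large weights $(k_i)$ occurs with multiplicity proportional to $\prod(k_i-1)$ \cite{HP}. On its $K$-type $(m_i)$, where $m_i\in\{k_i,k_i+2,\dots\}$, the Laplacian acts by
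\[
\frac18\sum_i\big(2m_i^2-k_i(k_i-2)\big)\in\frac18\Z.
\]
This gives $\gg\mu^d$ eigenfunctions of frequency at most $\mu$ with only $O(\mu^2)$ distinct eigenvalues. So $N_1$ has jumps of size $\gg\mu^{d-2}$, and no continuous main term yields a remainder $o(\mu^{d-2})$.

For Theorem \ref{thm:equiv}, take the special orthogonal group of $x_1^2+\dots+x_n^2-\sqrt2\,x_{n+1}^2$ over $\Q(\sqrt2)$, with $n\geq4$ even. The element $\mathrm{diag}(1,-1,\dots,-1)$ acts on hyperbolic $n$-space as a reflection. If it lies in $K_0$, the heat trace of $M/K$ contains a positive multiple of $t^{-(n-1)/2}$ \cite{Do}. For trivial $\sigma$ and $\alpha$, the remainder is then not $o(\mu^{n-1})$.

\subsection{The group $\SL(2,\R)$}
Let $H$ be the norm one group of an indefinite quaternion division algebra over $\Q$. Choose $K_0\ni-1$ such that $\Gamma/\{\pm1\}$ is torsion-free, and let $g\geq2$ be the genus of $M/K$. Here $d=3$ and $r=1$.

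\begin{prop}
For large $\mu$ we have $\frac1\mu\int_\mu^{2\mu}|\cR_1(u)|^2du\gg\mu^3$. Thus the mean square exponent in Theorem \ref{thm:main} is sharp for $r=1$.
\end{prop}

\begin{proof}
The operator $2\Delta-\frac14$ has the following spectrum, apart from the constant function.
\begin{itemize}
\item Each non-zero eigenvalue $\frac14+t_j^2$ of the hyperbolic surface gives the values $2m^2+t_j^2$, $m\in\Z$.
\item The discrete series give the values $2m^2-\kappa^2$, with $\kappa\in\{\frac12,\frac32,\dots\}$ and $m\in\Z$, $|m|>\kappa$. The multiplicity is $2\kappa(g-1)$, increased by one if $\kappa=\frac12$.
\end{itemize}
Choose $\varphi$ such that $\hat\varphi$ is smooth, supported in a small neighborhood of $2\pi\sqrt{7/2}$, and non-zero at that point. All moments of $\varphi$ vanish. Put
\[
\varphi_\mu(x):=\varphi(\sqrt x-\mu)+\varphi(-\sqrt x-\mu),\qquad I(\mu):=\tr\varphi_\mu(2\Delta-\tfrac14).
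\]

The first family contributes $\sum_jh(t_j)$, where $h(t):=\sum_m\varphi_\mu(2m^2+t^2)$. We have $\|h\|_1\ll\mu$ and $h(i/2)\ll1$, and $\hat h$ is supported in a fixed interval by the Paley--Wiener theorem. Only boundedly many closed geodesics thus enter Selberg's trace formula \cite{He}, which gives
\[
\sum_jh(t_j)=(g-1)\int_\R h(t)|t|\,dt+O(\mu)=(g-1)\sum_m\int_{2m^2}^\infty\varphi_\mu(x)\,dx+O(\mu).
\]
By the vanishing of the moments, the last integral is $O(\mu(1+|\sqrt2|m|-\mu|)^{-2})$. So this family contributes $O(\mu)$.

In the second family, the terms with $\kappa>\mu$ contribute $O(\mu)$. For $\kappa\leq\mu$ put $m_0:=\sqrt{(\mu^2+\kappa^2)/2}$ and $a:=2m_0/\mu\in[\sqrt2,2]$. Taylor expansion at $m_0$ gives
\[
\sum_{m>\kappa}\varphi_\mu(2m^2-\kappa^2)=\sum_{m\in\Z}\varphi(a(m-m_0))+O\big(\mu^{-1}+(1+\mu-\kappa)^{-2}\big).
\]
By Poisson summation, the sum on the right equals $a^{-1}\sum_l\hat\varphi(2\pi l/a)e^{-2\pi ilm_0}$. Only $l=3$ survives, since $3$ is the only integer in $[\sqrt7,\sqrt{14}]$. Therefore
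\[
I(\mu)=4(g-1)\sum_{\kappa\leq\mu}\frac\kappa a\,\hat\varphi\Big(\frac{6\pi}a\Big)e^{-6\pi im_0}+O(\mu).
\]
The amplitude is $\mu$ times a fixed smooth function of $\kappa/\mu$, supported near $\sqrt{2/7}$ and non-zero there. At that point $3\,dm_0/d\kappa=1$ and $d^2m_0/d\kappa^2\asymp1/\mu$. Poisson summation in $\kappa$ thus produces exactly one stationary point, which is non-degenerate. Stationary phase gives $|I(\mu)|\asymp\mu^{3/2}$.

On the other hand, partial integration and the vanishing of the moments give
\[
I(\mu)\ll\int_0^\infty|\varphi'(v-\mu)|\,\big|\cR_1\big(\sqrt{v^2/2+1/8}\big)\big|\,dv+\mu.
\]
The range $|v-\mu|>\sqrt\mu$ contributes $O(1)$. The proposition follows by applying Cauchy--Schwarz and integrating over $\mu$.
\end{proof}

\end{document}
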